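\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{note}{Remark}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{DMT of Multi-hop Cooperative Networks: A Short Proof of Full-Duplex Performance with Half-Duplex Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit relay networks with one source, one sink, slow Rayleigh fading and single-antenna half-duplex relays. Sreeram, Birenjith and Kumar showed that amplify-and-forward (AF) relaying attains the cut-set bound $K(1-r)^+$ on the diversity-multiplexing tradeoff (DMT) of any network formed from $K\ge3$ parallel paths, however the paths interfere. Their proof reroutes the paths and inserts delays until the end-to-end channel is triangular.

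We show that the schedule can simply ignore the interference. Up to sign, the determinant of the end-to-end channel is that of a matrix in which the gains along the paths occur only on the diagonal. A one-variable integral then shows that it is rarely small, whatever the other gains may be.

The same bound yields their theorems on networks with a direct link and on fully-connected layered networks. It also gives the optimal DMT $(K+1)(1-r)^+$ when a direct link and interference are both present, a case they did not cover.
\end{abstract}

\section{Introduction}

A half-duplex relay cannot listen while it transmits, so a chain of such relays delivers at most one symbol every two slots. Sreeram, Birenjith and Kumar \cite{Part2} proved that in several large families of multi-hop networks this loss disappears from the DMT, even if the relays only amplify and forward. Their central theorem concerns parallel paths that interfere arbitrarily. The present paper gives a short proof of that theorem, which also covers their results for a direct link and for single-antenna layered networks.

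\subsection{Classes of Networks}

A network is a finite directed graph with a source $s$ and a sink $t$. The other nodes are relays, and a bidirectional link counts as two directed links. The following classes are those of \cite{Part2}.

\begin{defn}
A \emph{$K$-parallel-path (KPP) network} consists of $K$ bidirectional paths $P_1,\dots,P_K$ from $s$ to $t$, of lengths $n_i\ge2$, no two of which share a relay. These paths, directed towards $t$, form the \emph{backbone}. Adding any set of links between relays gives a \emph{KPP(I)} network. Adding the direct link from $s$ to $t$ gives a \emph{KPP(D)} network, and adding both gives a \emph{KPP(I,D)} network.
\end{defn}

\begin{defn}
In a \emph{layered network} the nodes are divided into layers $V_0=\{s\},V_1,\dots,V_L,V_{L+1}=\{t\}$ of sizes $R_j=|V_j|$, with $L\ge1$ and $R_1,\dots,R_L\ge2$. Each link lies within a layer or joins adjacent layers. A link from $V_{j-1}$ to $V_j$ is a \emph{forward link}, and a path of such links from $s$ to $t$ is a \emph{forward path}. The network is \emph{fully connected} if all possible forward links are present.
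\end{defn}

\subsection{Setting and Channel Model}

Every node has one antenna. The link from $u$ to $v$ has gain $h_{uv}$, and we put $h_{uv}=0$ if there is no such link. The link gains are i.i.d.\ $\CN(0,1)$, stay fixed during communication, and are known to the sink. Reciprocal links can also be allowed; see Remark~\ref{rem:reciprocal}.

In each slot a relay transmits, listens or is idle. A listening node $v$ receives the sample $\sum_u h_{uv}x_u+w$, where $x_u$ is the value sent by $u$ in that slot. The noises $w$ are i.i.d.\ $\CN(0,1)$, and each node has average power at most $\rho$.

\subsection{Background}

\subsubsection{DMT}
A protocol lasting $T$ slots is in \emph{outage} at multiplexing gain $r$ if, for the realized gains, the mutual information between the source symbols and the sink's samples is less than $rT\log\rho$. Its DMT is
\[
d(r)=\liminf_{\rho\to\infty}\frac{-\log\Pr(\text{outage})}{\log\rho}
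\]
for $r>0$, extended to $r=0$ by continuity. As in \cite{Part2}, the start-up delay is amortized over a long run: a curve is \emph{achievable} if a sequence of protocols attains it in the limit. Section~\ref{sec:codes} recalls explicit codes whose error probability meets our outage bounds.

\subsubsection{Cut-Set Bound}
The DMT of any protocol is at most that of the MIMO channel across any cut separating $s$ from $t$ \cite{YukErk}. An i.i.d.\ Rayleigh channel of size $p\times q$ has maximum diversity $pq$, and its DMT is $pq(1-r)^+$ if $\min(p,q)=1$ \cite{ZheTse}. In particular,
\begin{equation}\label{eq:cutset}
d(r)\le k(1-r)^+
\end{equation}
if exactly $k$ links leave $s$, or exactly $k$ links enter $t$. This bound holds for full-duplex relays too.

\subsubsection{Amplify-and-Forward Relaying}
Following \cite{Part2}, we set every amplification factor to $1$. Each signal is then a linear combination of source symbols and noises, with coefficients that are polynomials in the gains. Polynomials in Gaussian variables have finite moments. So if the source has power $\rho\ge1$, every relay has average power at most $c\rho$, where $c$ depends only on the network and the protocol. Replacing $\rho$ by $\rho/c$ changes no exponent, and we disregard $c$.\footnote{To meet the constraint for each fading realization, run the source at power $\rho^{1-\epsilon}$ and silence any relay that would exceed $\rho$. By Markov's inequality for high moments, this happens with probability smaller than every power of $\rho$. Then let $\epsilon\to0$.}

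\subsection{Earlier Work}

The KPP(I) theorem is proved in \cite[Sec.~III and App.~A]{Part2} by making the interference causal. Shortcuts and ``non-contiguous switches'' are removed by rerouting, and the problem is reduced to three paths. The network is then cut into layers of three types, and colors and compensating delays are assigned layer by layer. The resulting channel is triangular, and its DMT is bounded using theorems from the companion paper \cite{Part1}. The direct link and layered networks require further arguments. The KPP(I) and layered results later appeared in \cite{Journal}; our comparisons refer to the arXiv text \cite{Part2}.

For two-hop networks without a direct link, Oveis Gharan, Bayesteh and Khandani \cite{GhaBayKha} bound the mutual information by the determinant of the channel, as we do. Their channel is again triangular. Yang and Belfiore \cite{YanBel} treat two-hop networks with a direct link and isolated relays. The device of combining one bound for the direct link with another for the relays is taken from their work and from \cite{Part1}. Pawar, Avestimehr and Tse \cite{PawAveTse} show that quantize-and-map relaying achieves the DMT of the cut-set bound of any fixed half-duplex schedule, and evaluate it for isolated two-hop relays. That scheme uses random codes at the relays and does not give the AF theorem.

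Both of our tools have precedents. Lemma~\ref{lem:det} is a wireless form of the identity between the determinants of the transfer matrix and the Edmonds matrix in network coding. Ho \emph{et al.}\ \cite{Ho} combine that identity with a bound on the degree in each variable, over a finite field. Lemma~\ref{lem:small} integrates a fractional negative moment over random diagonal entries, an idea familiar from Aizenman and Molchanov \cite{AizMol}. Estimates for determinants that are multilinear in channel gains also appear in \cite[App.~D]{NadAve}. The observation made here is that these tools give the \emph{exact} diversity order, so that triangularity is unnecessary.

\subsection{Results}

The results are as follows (see Table~\ref{tab:summary}).
\begin{enumerate}
\item Suppose that a schedule routes $m$ symbols in $T$ slots and uses no link more than $\Delta$ times. Under a condition that is automatic on parallel paths, its DMT is at least $(m-rT)/\Delta$. A direct link adds $(1-rT/m)^+$.
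\item AF relaying achieves the cut-set bound in all four KPP families for $K\ge3$, and also for $K=2$ if $n_1\equiv n_2\pmod2$.
\item Fully-connected layered networks achieve $d_{\max}(1-r)^+$, where $d_{\max}$ is the maximum diversity. This is optimal for $L\le3$.
\end{enumerate}
No result of \cite{Part2,Part1,Journal} is assumed. We do not revisit the multiple-antenna lower bounds of \cite[Sec.~V]{Part2}.

\begin{table}[t]
\caption{Summary of Results}\label{tab:summary}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Network & DMT achieved & In \cite{Part2} & Here\\
\hline
KPP & $K(1-r)^+$ & all $K\ge3$ & all $K\ge3$\\
KPP(I) & $K(1-r)^+$ & all $K\ge3$ & all $K\ge3$\\
KPP(D) & $(K+1)(1-r)^+$ & all $K\ge4$ & all $K\ge3$\\
KPP(I,D) & $(K+1)(1-r)^+$ & --- & all $K\ge3$\\
Fully connected & $d_{\max}(1-r)^+$ & all $L$ & all $L$\\
\hline
\end{tabular}
\end{table}

\subsection{Outline}

Section~\ref{sec:bound} proves the general bound. Section~\ref{sec:kpp} applies it to parallel paths and completes the proof of the main theorem, Theorem~\ref{thm:kpp}. Section~\ref{sec:layered} treats layered networks, and Section~\ref{sec:codes} discusses codes.

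\section{A Lower Bound on the DMT of AF Protocols}\label{sec:bound}

In this section the network is arbitrary.

\subsection{Schedules}

\begin{defn}
A \emph{hop} is a link together with a slot. The two ends of the link are the \emph{sender} and the \emph{receiver} of the hop. A \emph{route} is a sequence of hops, in strictly increasing slots, along a path from $s$ to $t$ that contains at least one relay. A \emph{schedule} is a family of $m$ routes within slots $1,\dots,T$ in which no node takes part in two hops in the same slot.
\end{defn}

A schedule defines a half-duplex AF protocol. In each slot the senders of that slot's hops transmit, the receivers listen, and all other relays are idle. The sink always listens. On the first hop of a route, the source sends a fresh symbol. On each later hop, the sender repeats the sample it received on the preceding hop of the route, including all interference and noise.

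\begin{defn}
A link that carries a hop is a \emph{routing link}. The \emph{load} of a schedule is the largest number of hops on one link. A schedule is \emph{proper} if, whenever two distinct hops share a slot, no routing link leads from the sender of one to the receiver of the other.
\end{defn}

Interference along all other links is unrestricted.

\subsection{The Determinant of the Induced Channel}

Define square matrices $G$ and $J$, indexed by the hops, as follows. If $a$ and $b$ share a slot, $G_{ab}$ is the gain from the sender of $b$ to the receiver of $a$. If $b$ immediately follows $a$ on a route, $J_{ab}=1$. All other entries are zero. Put
\[
F=G-J.
\]
In a proper schedule, \emph{the gain of a routing link occurs in $F$ at the diagonal positions of the hops on that link, and nowhere else.}

\begin{lem}\label{lem:det}
Let $H$ be the $m\times m$ channel matrix from the source symbols to the sink's samples on the last hops of the routes. Then $\det H=\pm\det F$.
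\end{lem}

\begin{IEEEproof}
Set the noise to zero. Let $x$ be the vector of source symbols, $y$ the vector of samples on the last hops, and $v$ the vector of samples received by relays. Each entry of $v$ is received on one hop and sent on the next. Order the rows of $G$ as $(y,v)$ and its columns as $(x,v)$, and call the resulting blocks $A,B,C,D$. In this ordering,
\[
\begin{bmatrix}y\\v\end{bmatrix}
=\begin{bmatrix}A&B\\C&D\end{bmatrix}
\begin{bmatrix}x\\v\end{bmatrix},
\qquad
F=\begin{bmatrix}A&B\\C&D-I\end{bmatrix}.
\]
A sample can affect only samples received in later slots. Hence $D$ is nilpotent and $\det(D-I)=\pm1$. Eliminating $v$ gives $H=A-B(D-I)^{-1}C$, which is the Schur complement of $D-I$ in $F$.
\end{IEEEproof}

\begin{lem}\label{lem:small}
Consider a proper schedule with $\ell$ routing links and load at most $\Delta$. Let $0<\theta<1$ and $\gamma=1+1/(1-\theta)$. For any fixed values of the gains of the non-routing links, and any $\delta>0$,
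\[
\Pr\bigl(|\det F|^2\le\delta\bigr)\le\gamma^{\ell}\,\delta^{\theta/\Delta}.
\]
\end{lem}

\begin{IEEEproof}
Let $g\sim\CN(0,1)$. Its density is at most $1/\pi$, so for every $z\in\mathbb C$,
\[
\E|g-z|^{-2\theta}\le1+\frac1\pi\int_{|w|\le1}|w|^{-2\theta}\,d^2w=\gamma .
\]
Put $p=2\theta/\Delta$. For $k\le\Delta$, the arithmetic-geometric mean inequality gives
\[
\prod_{i=1}^k|g-z_i|^{-p}\le\frac1\Delta\Bigl(\Delta-k+\sum_{i=1}^k|g-z_i|^{-2\theta}\Bigr).
\]
The right side has mean at most $\gamma$. By factoring, every polynomial $q$ of degree at most $\Delta$ with leading coefficient $\beta$ therefore satisfies
\begin{equation}\label{eq:onevar}
\E|q(g)|^{-p}\le\gamma|\beta|^{-p}.
\end{equation}

List the routing links as $e_1,\dots,e_\ell$, with gains $g_1,\dots,g_\ell$. Let $F_j$ be obtained from $F$ by deleting the rows and columns of all hops on $e_1,\dots,e_j$. Thus $F_0=F$, and $F_\ell$ is empty and has determinant $1$. If $e_j$ carries $k\le\Delta$ hops, then $g_j$ occurs in $F_{j-1}$ only at the $k$ diagonal positions of those hops. Hence
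\[
\det F_{j-1}=(\det F_j)\,g_j^{\,k}+\text{lower powers of }g_j .
\]
Apply \eqref{eq:onevar} to $g_j$ with the other gains fixed; when $\det F_j=0$ the bound is $+\infty$ and holds trivially. Averaging over the remaining routing gains gives
\[
\E|\det F_{j-1}|^{-p}\le\gamma\,\E|\det F_j|^{-p}.
\]
So $\E|\det F|^{-p}\le\gamma^\ell$, and Markov's inequality finishes the proof.
\end{IEEEproof}

\subsection{The Bound}

Let $\kappa=1$ if the network has a direct link, and $\kappa=0$ otherwise.

\begin{thm}\label{thm:bound}
A proper schedule with $m$ routes, $T$ slots and load at most $\Delta$ has DMT
\[
d(r)\ge\Bigl(\frac m\Delta+\kappa\Bigr)\Bigl(1-\frac{rT}{m}\Bigr)^+ .
\]
\end{thm}

\begin{IEEEproof}
Assume $rT<m$, take $x\sim\CN(0,\rho I)$, and fix $\epsilon>0$. Any $m$ of the sink's samples form a channel $H'x+z$, whose noise $z$ is Gaussian with covariance $\Sigma\succeq I$ given the gains. The mutual information is therefore at least
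\[
\log\det\bigl(I+\rho\,\Sigma^{-1}H'H'^{\dagger}\bigr)\ge\log\frac{\rho^m|\det H'|^2}{\det\Sigma}.
\]
Now $\det\Sigma$ is a polynomial in the gains and their conjugates, and does not depend on $\rho$. All its moments are finite, so $\Pr(\det\Sigma>\rho^\epsilon)$ decays faster than every power of $\rho$. Outside this negligible event, outage implies
\begin{equation}\label{eq:outage}
|\det H'|^2\le\delta:=\rho^{-(m-rT-\epsilon)}.
\end{equation}
For $H'=H$, Lemmas~\ref{lem:det} and~\ref{lem:small} bound the probability of \eqref{eq:outage} by $\gamma^\ell\delta^{\theta/\Delta}$.

If there is a direct link, apply \eqref{eq:outage} also to the samples in the $m$ slots in which the source transmits. Relayed copies of a symbol arrive after the direct copy, so this $H'$ is triangular with $h_{st}$ along its diagonal. Thus \eqref{eq:outage} reads $|h_{st}|^2\le\delta^{1/m}$, which has probability at most $\delta^{1/m}$. The direct link is not a routing link, so the first bound holds conditionally on $h_{st}$, and the two bounds multiply.

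In either case $d(r)\ge(m-rT-\epsilon)(\theta/\Delta+\kappa/m)$. Let $\epsilon\to0$ and $\theta\to1$.
\end{IEEEproof}

\begin{note}\label{rem:reciprocal}
The results below also hold for reciprocal links, where $h_{uv}=h_{vu}$ and different pairs of nodes fade independently. In all our schedules the routing links form an acyclic graph. List them so that the links entering any node precede those leaving it. The reverse of $e_j=(u,v)$ then occurs only in rows of hops received by $u$, and those rows are absent from $F_{j-1}$. The proof of Lemma~\ref{lem:small} applies unchanged, with all gains other than $g_1,\dots,g_\ell$ and their reverses held fixed.
\end{note}

\section{Half-Duplex KPP Networks and Their Variants}\label{sec:kpp}

We now send $N$ symbols along each backbone path. This gives $m=KN$ routes and load $N$, and the ratio of the two is the required diversity $K$.

\subsection{Optimal DMT}

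\begin{lem}\label{lem:proper}
Every schedule whose routes follow backbone paths is proper.
\end{lem}

\begin{IEEEproof}
Suppose distinct hops $a$ and $b$ share a slot, and a backbone link $e$ leads from the sender of $b$ to the receiver of $a$. At least one end of $e$ is a relay, and a relay has just one incoming and one outgoing backbone link. So $a$ or $b$ is a hop on $e$. The two hops then share a node, which a schedule forbids.
\end{IEEEproof}

\begin{thm}\label{thm:kpp}
Let $K\ge3$, or let $K=2$ and $n_1\equiv n_2\pmod2$. The optimal DMT is $K(1-r)^+$ for every KPP or KPP(I) network, and $(K+1)(1-r)^+$ for every KPP(D) or KPP(I,D) network. It is achieved by explicit half-duplex AF protocols whose schedules depend only on the backbone.
\end{thm}

\begin{IEEEproof}
Exactly $K+\kappa$ links leave the source, so \eqref{eq:cutset} gives the upper bound.

For $K\ge3$, color the $j$th link of $P_i$ with the following residue modulo $K$:
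\[
c_{ij}=\begin{cases}
i+1,& j<n_i,\ j\text{ odd},\\
i+2,& j<n_i,\ j\text{ even},\\
i,& j=n_i .
\end{cases}
\]
For $K=2$, use $c_{ij}=i+j$. In both cases the $K$ first links have distinct colors, so do the $K$ last links, and so do any two consecutive links of a path. That is, backbone links that share a node have different colors.

Build a route along $P_i$ by placing each hop in the earliest slot that is congruent to its color and later than the preceding hop, if any. This route ends by slot $Kn_i$. Take these $K$ routes together with their translates by $K,2K,\dots,(N-1)K$ slots. Hops on the same link occupy different slots, and hops on different links at a common node occupy different residue classes. So this is a schedule, and it is proper by Lemma~\ref{lem:proper}.

With $n=\max_i n_i$, we may take $m=KN$, $\Delta=N$ and $T=K(N+n)$. Theorem~\ref{thm:bound} gives
\[
d(r)\ge(K+\kappa)\Bigl(1-\frac{N+n}{N}\,r\Bigr)^+ ,
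\]
which tends to $(K+\kappa)(1-r)^+$ as $N\to\infty$.
\end{IEEEproof}

\begin{note}
Describing a protocol by an edge coloring is an idea of \cite{Part2}. The coloring above adapts the one used there for $K\ge4$. Two alternating colors replace three, because signals flowing backwards along a path need not be avoided. Each relay holds a sample for fewer than $K$ slots, so it always forwards the most recent sample it has received.
\end{note}

\subsection{Two-Hop Networks with a Direct Link}

The argument also gives a sharp result at finite length. Consider $K\ge2$ relays, each linked to $s$ and $t$, with a direct link and arbitrary links between relays. In the round-robin sequential slotted AF protocol of \cite{YanBel}, the source sends a fresh symbol in each of $T=KN+1$ slots. For $j<T$, relay $j\bmod K$ listens in slot $j$ and forwards in slot $j+1$.

\begin{cor}\label{cor:saf}
This protocol has DMT
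\[
d(r)\ge(1-r)^++K\Bigl(1-\frac{T}{T-1}\,r\Bigr)^+ .
\]
\end{cor}

\begin{IEEEproof}
Without its last symbol $x'$, the protocol is a proper schedule with $m=T-1$ and load $N$. If $y$ denotes all the sink's samples, then $I(x,x';y)\ge I(x;y\mid x')$. So outage still implies $|\det H|^2\le\delta$ outside a negligible event. The full $T\times T$ channel is triangular with diagonal $h_{st}$, so outage likewise implies $|h_{st}|^{2T}\le\rho^{-(T-rT-\epsilon)}$. Multiply the two probability bounds as in Theorem~\ref{thm:bound}, replacing either by $1$ when it exceeds $1$.
\end{IEEEproof}

\begin{note}
Yang and Belfiore \cite{YanBel} proved that this curve is an upper bound for every $T$-slot slotted AF scheme. They attained it for isolated relays and for two relays with three slots. Optimality without isolation is recorded as their conjecture in \cite[Sec.~I-A]{Part1}. Corollary~\ref{cor:saf} establishes it whenever $K$ divides $T-1$.
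\end{note}

\section{Half-Duplex Layered Networks}\label{sec:layered}

Here we keep the protocol of \cite[Sec.~IV]{Part2}, which runs forward paths in disjoint pairs. Theorem~\ref{thm:bound} replaces its analysis, including the calculation for dependent parallel channels in \cite[App.~B]{Part2}.

\subsection{Linear DMT from Paired Paths}

\begin{lem}\label{lem:paired}
Let $\Pi$ be a nonempty set of forward paths, with each link lying on at most $\lambda$ of them. Suppose there is a bijection $P\mapsto P'$ of $\Pi$ such that $P$ and $P'$ never share a relay. Then AF relaying achieves the DMT $(|\Pi|/\lambda)(1-r)^+$.
\end{lem}

\begin{IEEEproof}
Run one phase of $2N+L$ slots for each $P\in\Pi$. In that phase, symbol $k=1,\dots,2N$ follows $P$ if $k$ is odd and $P'$ if $k$ is even, and enters layer $j$ in slot $k+j-1$.

Two distinct hops in one slot enter different layers. If those layers are adjacent, the hops carry consecutive symbols, so one lies on $P$ and the other on $P'$. In every case the hops share no node, and we have a schedule. A link from the sender of one hop to the receiver of another is forward only if the hops enter the same layer. Since all routing links are forward, the schedule is proper.

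Each path of $\Pi$ carries $2N$ routes in total. Apply Theorem~\ref{thm:bound} with $m=2N|\Pi|$, $\Delta=2N\lambda$ and $T=(2N+L)|\Pi|$, and let $N\to\infty$.
\end{IEEEproof}

The case $\lambda=1$ is the sufficient condition for general layered networks given in \cite{Part2}.

\subsection{Fully-Connected Layered Networks}

\begin{thm}\label{thm:layered}
A fully-connected layered network has maximum diversity $d_{\max}=\min_{1\le j\le L+1}R_{j-1}R_j$, and AF relaying achieves $d_{\max}(1-r)^+$. For $L\le3$ this is the optimal DMT.
\end{thm}

\begin{IEEEproof}
Let $\Pi$ consist of all forward paths. Order each relay layer cyclically, and obtain $P'$ from $P$ by replacing every relay with its successor. This is a bijection, and $P$ and $P'$ share no relay because each relay layer has at least two nodes. A link from $V_{j-1}$ to $V_j$ lies on $|\Pi|/(R_{j-1}R_j)$ paths, so Lemma~\ref{lem:paired} gives $d_{\max}(1-r)^+$.

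The cuts between adjacent layers show that the diversity cannot exceed $d_{\max}$. If $L\le3$, every product $R_{j-1}R_j$ has $R_1$ or $R_L$ as a factor. Then $d_{\max}=\min(R_1,R_L)$, and \eqref{eq:cutset} gives optimality.
\end{IEEEproof}

\section{Code Design}\label{sec:codes}

The outage bounds become bounds on error probability as in \cite[Sec.~VI-A]{Part2}. For every $m$, Elia \emph{et al.}\ \cite{Elia} construct explicit $m\times m$ space-time codes from cyclic division algebras. These codes are approximately universal \cite{TavVis}: they attain the outage exponent of any slow-fading channel with $m$ inputs, white Gaussian noise and a channel matrix known to the receiver, whatever the distribution of that matrix.

Run the schedule $m$ times, sending one column of the codeword in each run, and whiten the noise at the sink. The result is a channel of this kind, so a code spanning $mT$ slots attains the bound of Theorem~\ref{thm:bound}.

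The construction in \cite{Part2} retains a practical advantage. Its triangular channel permits successive decoding of short blocks, whereas the sink here decodes the whole block jointly.

\begin{thebibliography}{13}

\bibitem{Part2} K.~Sreeram, S.~Birenjith, and P.~V.~Kumar, ``DMT of multi-hop cooperative networks -- Part II: Half-duplex networks with full-duplex performance,'' arXiv:0808.0235, Aug. 2008.

\bibitem{YukErk} M.~Yuksel and E.~Erkip, ``Multiple-antenna cooperative wireless systems: A diversity-multiplexing tradeoff perspective,'' \emph{IEEE Trans. Inform. Theory}, vol.~53, no.~10, pp.~3371--3393, 2007.

\bibitem{ZheTse} L.~Zheng and D.~N.~C.~Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~49, no.~5, pp.~1073--1096, 2003.

\bibitem{Part1} K.~Sreeram, S.~Birenjith, and P.~V.~Kumar, ``DMT of multi-hop cooperative networks -- Part I: Basic results,'' arXiv:0808.0234, Aug. 2008.

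\bibitem{Journal} K.~Sreeram, S.~Birenjith, and P.~V.~Kumar, ``DMT of parallel-path and layered networks under the half-duplex constraint,'' \emph{IEEE Trans. Inform. Theory}, vol.~59, no.~6, pp.~3875--3891, 2013.

\bibitem{GhaBayKha} S.~Oveis Gharan, A.~Bayesteh, and A.~K.~Khandani, ``Optimum diversity-multiplexing tradeoff in the multiple relays network,'' arXiv:0709.4506, 2007.

\bibitem{YanBel} S.~Yang and J.-C.~Belfiore, ``Towards the optimal amplify-and-forward cooperative diversity scheme,'' \emph{IEEE Trans. Inform. Theory}, vol.~53, no.~9, pp.~3114--3126, 2007.

\bibitem{PawAveTse} S.~Pawar, A.~S.~Avestimehr, and D.~N.~C.~Tse, ``Diversity-multiplexing tradeoff of the half-duplex relay channel,'' in \emph{Proc. 46th Allerton Conf.}, 2008; arXiv:0810.2133.

\bibitem{Ho} T.~Ho, M.~M\'edard, R.~Koetter, D.~R.~Karger, M.~Effros, J.~Shi, and B.~Leong, ``A random linear network coding approach to multicast,'' \emph{IEEE Trans. Inform. Theory}, vol.~52, no.~10, pp.~4413--4430, 2006.

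\bibitem{AizMol} M.~Aizenman and S.~Molchanov, ``Localization at large disorder and at extreme energies: An elementary derivation,'' \emph{Commun. Math. Phys.}, vol.~157, pp.~245--278, 1993.

\bibitem{NadAve} N.~Naderializadeh and A.~S.~Avestimehr, ``Interference networks with no CSIT: Impact of topology,'' arXiv:1302.0296, 2013.

\bibitem{Elia} P.~Elia, K.~Raj Kumar, S.~A.~Pawar, P.~V.~Kumar, and H.-F.~Lu, ``Explicit space-time codes achieving the diversity-multiplexing gain tradeoff,'' \emph{IEEE Trans. Inform. Theory}, vol.~52, no.~9, pp.~3869--3884, 2006.

\bibitem{TavVis} S.~Tavildar and P.~Viswanath, ``Approximately universal codes over slow-fading channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~52, no.~7, pp.~3233--3258, 2006.

\end{thebibliography}

\end{document}
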